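\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{observation}{Observation}[section]
\newcommand{\psw}{\texttt{Pass-and-Swap}}
\newcommand{\pas}{\texttt{Plant-and-Steal}}

\title{Pass-and-Swap: A Simple Proof for\\ Truthful Fair Allocations via Predictions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We revisit truthful mechanisms that use predictions to approximate the Maximin Share (MMS) of $n$ additive agents over $m$ indivisible goods. Cohen, Eden, Eden and Vasilyan [NeurIPS 2024] proved that a $2$-approximation under accurate predictions is compatible with a fallback guarantee under arbitrary ones. For two agents their fallback factor is $\lceil m/2\rceil$. For more agents, a recursive mechanism obtains a factor of $m-\lceil 3n/2\rceil-1$ against a relaxed share, defined with $\lceil 3n/2\rceil$ bundles. We derive both guarantees from one short lemma about a mechanism without recursion: every agent holds one item, and the rest of her tentative bundle travels once around a circle, offering a swap to each other agent. The same proof removes the relaxation. For every $n$, we obtain consistency $2$ and robustness $m-n+1$ against the MMS itself.
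\end{abstract}

\section{Introduction}

Two people can share a cake fairly by having one cut and the other choose. If they share indivisible goods instead, an even cut may not exist, and the cutter can only count on the worse half of her best cut. This value, and its analogue for $n$ bundles, is the Maximin Share (MMS) of Budish~\cite{Budish}. When additive valuations are known, a variant of Round-Robin gives everyone half of her MMS~\cite{AMNS}.

Private valuations change the picture. Amanatidis, Birmpas, Christodoulou and Markakis~\cite{ABCM} proved that a deterministic truthful mechanism that divides all $m$ items between two agents cannot beat the factor $\lfloor m/2\rfloor$. Cohen, Eden, Eden and Vasilyan~\cite{CEEV} got around this barrier by giving the mechanism a prediction of the agents' preferences. Such a mechanism is judged by its approximation factor when the prediction is right (\emph{consistency}) and when it is arbitrary (\emph{robustness}).

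The main result of~\cite{CEEV} is that truthfulness, $2$-consistency and bounded robustness can hold together. It has a two-agent form, with robustness $\lceil m/2\rceil$ (their Theorem~4.1), and a form for $n>2$ agents, with robustness $m-\lceil 3n/2\rceil-1$ against the share for $\lceil 3n/2\rceil$ bundles (their Theorem~6.1). Most of the difficulty lies in the second form. That mechanism halves the set of agents recursively, treats odd sets separately, and reverses the picking order after the first level. Its consistency is proved by a double induction, and its robustness by counting, level by level, the items an agent never gets to see. \emph{Our aim is one short proof that covers every number of agents.}

\subsection{Our Results and Techniques}

\paragraph{\psw\ Framework.}
In Section~\ref{sec:framework} we start from a tentative allocation computed from the predictions. Each agent holds her first item in her hand and puts the others in a box. The boxes go once around a circle, and an agent may swap the item in her hand for a better one in any box but her own. She leaves with her hand and her box.

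The proof rests on one fact: \emph{every agent may regard herself as moving last}. The swaps can be reordered so that her own box is settled first, and she then picks her favorite among all other items, except for the $n-1$ in other agents' hands. Truthfulness and robustness both follow. Consistency holds because nobody swaps when the predictions are accurate.

\paragraph{Ordering Predictions.}
For two agents, \psw\ is the \pas\ mechanism of~\cite{CEEV}, and Section~\ref{sec:two} recovers their theorem. The original proof of this case is already short. Our saving is in the robustness bound, which becomes one line. We also recover their guarantee for noisy predictions.

\paragraph{General number of agents $n$.}
In Section~\ref{sec:general} we obtain all the guarantees of their $n$-agent theorem, in the same model and from the same predictions. Here we replace their recursive mechanism, and do not reanalyze it. The simpler mechanism also gives stronger bounds, listed in Table~\ref{tab:results}. None of our proofs relies on an outside result.

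\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.35}
\begin{tabular}{|l|c|c|c|}
\hline
\textbf{Setting} & \textbf{Consistency} & \textbf{Robustness in~\cite{CEEV}} & \textbf{Robustness here}\\
\hline
$n=2$, MMS & $2$ & $\lceil m/2\rceil$ & $\lceil m/2\rceil$\\
$n>2$, $k=\lceil 3n/2\rceil$ bundles & $2$ & $m-k-1$ & $1+\big\lfloor\frac{m-k}{\lceil n/2\rceil+1}\big\rfloor$\\
$n>2$, MMS & $2$ & none given & $m-n+1$\\
\hline
\end{tabular}
\caption{Guarantees of truthful mechanisms with predictions.}
\label{tab:results}
\end{table}

\subsection{Related Works}

\paragraph{Learning-augmented mechanisms.}
The consistency--robustness viewpoint is due to Lykouris and Vassilvitskii~\cite{LV}. The closest work to ours is~\cite{CEEV}, and we keep its plan: run Round-Robin on the predictions, then use the reports to secure one good item per agent, in a way that changes nothing if the predictions are right. What we add is the circular schedule and its analysis in Lemma~\ref{lem:menu}. We know of no other proof of their $n$-agent theorem.

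\paragraph{Fair division with incentives.}
Without predictions, Amanatidis, Birmpas and Markakis~\cite{ABM} give a deterministic truthful $\lfloor (m-n+2)/2\rfloor$-approximation. Our robustness is within a factor of two of this. Recent work obtains much better factors, and lower bounds, for randomized mechanisms that are truthful in expectation~\cite{BFM,MTW,BF}. All mechanisms here are deterministic.

\paragraph{Round-Robin and drafts.}
Our tentative allocation for $n$ agents and its analysis follow Amanatidis, Markakis, Nikzad and Saberi~\cite{AMNS}. Passing packs around a table is familiar from card games, which also inspired Caspari's strategyproof booster drafts~\cite{Caspari}. In a booster draft an agent keeps one item from every pack. Here she carries a single item from box to box, and the boxes return to their owners. Reordering independent events is a standard device in distributed computing.

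\section{Preliminaries}

There are $n\ge2$ agents and a set $M$ of $m$ items. Agent $i$ has a private, nonnegative, additive valuation $v_i$. We write $S+g$ and $S-g$ for adding and removing an item $g$.

\begin{definition}[Maximin Share]
Let $\mu_i^k$ be the maximum of $\min_j v_i(S_j)$ over all partitions $(S_1,\dots,S_k)$ of $M$. The MMS of agent $i$ is $\mu_i=\mu_i^n$.
\end{definition}

We assume $m\ge n$, since otherwise $\mu_i^k=0$ for all $k\ge n$ and any fixed allocation will do. A mechanism maps reported valuations $r_1,\dots,r_n$ and a prediction to a partition $(X_1,\dots,X_n)$ of $M$. The prediction includes an ordering $p_i$ of the items for each agent $i$. This ordering is \emph{accurate} if $v_i$ is nonincreasing along it.

\begin{definition}
A mechanism is \emph{truthful} if reporting $r_i=v_i$ maximizes $v_i(X_i)$, whatever the prediction and the other reports. Under truthful reports, it is
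\begin{itemize}
\item \emph{$\alpha$-consistent} if $v_i(X_i)\ge\mu_i/\alpha$ for all $i$ whenever the prediction is accurate;
\item \emph{$(\beta,k)$-robust} if $v_i(X_i)\ge\mu_i^k/\beta$ for all $i$ and all predictions. For $k=n$ we say \emph{$\beta$-robust}.
\end{itemize}
\end{definition}

We use only one property of the share, which is standard (cf.~\cite{AMNS}). It holds because $u$ items meet at most $u$ bundles of an optimal partition.

\begin{observation}\label{obs:delete}
After deleting any $u<k$ items from $M$, there remain $k-u$ disjoint bundles, each worth at least $\mu_i^k$ to agent $i$.
\end{observation}

\section{\psw\ Framework}\label{sec:framework}

The framework takes a \emph{picking procedure}. This hands out all items in turns, giving the agent whose turn it is the first remaining item in her predicted ordering. The sequence of turns depends only on the prediction, and the first $n$ turns must belong to distinct agents. Indices of agents and boxes are taken modulo $n$.

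\begin{center}
\fbox{\begin{minipage}{0.93\textwidth}
\textbf{Mechanism 1:} \psw
\begin{enumerate}
\item Run the picking procedure. Let $A_i$ be the bundle of agent $i$ and $a_i$ her first item. Put $a_i$ in her \emph{hand} and $A_i-a_i$ in \emph{box} $i$.
\item In rounds $t=1,\dots,n-1$, every agent $i$ \emph{visits} box $i+t$. If the box contains an item that $r_i$ values strictly above the one in her hand, she swaps the item in her hand with the $r_i$-best item in the box (ties are broken by a fixed order).
\item Let $X_i$ consist of the item in agent $i$'s hand and the contents of box $i$.
\end{enumerate}
\end{minipage}}
\end{center}

In each round the agents visit distinct boxes, so the mechanism is well defined. It allocates every item, and no box ever changes size. The next lemma describes the choice that one agent faces.

\begin{lemma}[Menu Lemma]\label{lem:menu}
Fix an agent $i$, the prediction, and the other agents' reports. There is a partition $(F,C,U)$ of $M$, independent of $r_i$, with $|F|=|A_i|-1$ and $|U|=n-1$, such that
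\[
X_i=F+g,\qquad\text{where $g$ is an $r_i$-best item of $C$.}
\]
\end{lemma}

\begin{proof}
Rotate the labels so that $i=n$. Call a visit of an agent $j<n$ to box $b$ \emph{early} if $b>j$ and \emph{late} if $b<j$. In chronological order:
\begin{itemize}
\item agent $j<n$ visits boxes $j+1,\dots,n$ (early), then boxes $1,\dots,j-1$ (late);
\item box $b<n$ is visited by agents $b-1,\dots,1$ (early), then by agent $n$, then by agents $n-1,\dots,b+1$ (late);
\item box $n$ has early visits only.
\end{itemize}
Now perform all early visits first, then those of agent $n$, then all late visits, keeping the original order within each group. By the list above, no two visits that share an agent or a box change their relative order. Any other two visits commute, since a visit involves just one hand and one box. So the outcome is unchanged.

Pause after the early visits, when $r_n$ has not yet been used. Let $F$ be the contents of box $n$, let $U$ be the items in the other agents' hands, and let $C$ be the rest: $a_n$ and the contents of boxes $1,\dots,n-1$. Agent $n$ now goes through these boxes, always keeping the best item she has seen, and ends with an $r_n$-best item of $C$. The late visits touch neither her hand nor her box.
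\end{proof}

The three properties we need now take a few lines each.

\begin{lemma}[Truthfulness Lemma]\label{lem:truth}
\psw\ is truthful.
\end{lemma}
\begin{proof}
Agent $i$ gets $v_i(F)+v_i(g)$ with $g\in C$. She cannot affect $F$ or $C$, and reporting $v_i$ maximizes $v_i(g)$.
\end{proof}

In what follows, all reports are truthful.

\begin{lemma}[Robustness Lemma]\label{lem:robust}
For every prediction and every agent $i$,
\begin{enumerate}
\item[(a)] $\mu_i\le (m-n+2-|A_i|)\cdot v_i(X_i)$;
\item[(b)] $\mu_i^k\le\big\lfloor\frac{m-n+1}{k-n+1}\big\rfloor\cdot v_i(X_i)$ for every $k\ge n$.
\end{enumerate}
\end{lemma}
\begin{proof}
Apply Observation~\ref{obs:delete} to the $n-1$ items of $U$. No item of $M\setminus U=F\cup C$ is worth more than $v_i(X_i)$, because $X_i$ contains $F$ and a best item $g$ of $C$. Hence
\[
\mu_i\ \le\ v_i(M\setminus U)\ =\ v_i(X_i)+v_i(C-g)\ \le\ |C|\cdot v_i(X_i),
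\]
which is (a). For (b), the $m-n+1$ items of $M\setminus U$ contain $k-n+1$ disjoint bundles worth at least $\mu_i^k$ each, and one of these has at most $\lfloor\frac{m-n+1}{k-n+1}\rfloor$ items.
\end{proof}

\begin{lemma}[Consistency Lemma]\label{lem:consistent}
If all predicted orderings are accurate, then $X_i=A_i$ for all $i$.
\end{lemma}
\begin{proof}
The boxed items were handed out after the first $n$ turns, so all of them were available when agent $i$ received $a_i$. She therefore values none of them above $a_i$, and no swap ever occurs.
\end{proof}

\section{Ordering Predictions}\label{sec:two}

It remains to supply a good picking procedure. We recall the basic property of Round-Robin, and then treat two agents, for whom predicted orderings suffice.

\subsection{The Round-Robin Mechanism}

In \emph{Round-Robin}, the agents take turns in a fixed cyclic order until no items remain.

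\begin{observation}\label{obs:rr}
Let $q$ agents run Round-Robin on a set $R$, and let $E$ be the set of at most $q-1$ items of $R$ taken before agent $i$'s first turn. If $p_i$ is accurate, her bundle $A_i$ satisfies $v_i(R\setminus E)\le q\cdot v_i(A_i)$.
\end{observation}

Indeed, each of her picks is worth at least as much to her as each of the next $q-1$ items taken.

For $n=2$ there is one round of visits, in which agent $1$ picks from $A_2-a_2+a_1$ and agent $2$ picks from $A_1-a_1+a_2$. Thus \psw\ with Round-Robin is the mechanism \texttt{B-RR-Plant-and-Steal} of~\cite{CEEV}, with ties resolved in favor of the planted item.

\begin{theorem}[{\cite[Theorem 4.1]{CEEV}}]\label{thm:two}
For two agents, \psw\ with Round-Robin is truthful, $2$-consistent and $\lceil m/2\rceil$-robust.
\end{theorem}
\begin{proof}
Truthfulness is Lemma~\ref{lem:truth}. Since $|A_i|\ge\lfloor m/2\rfloor$, Lemma~\ref{lem:robust}(a) gives robustness $\lceil m/2\rceil$. For accurate predictions, Observations~\ref{obs:delete} and~\ref{obs:rr} give $\mu_i\le v_i(M\setminus E)\le 2v_i(A_i)$, and $X_i=A_i$ by Lemma~\ref{lem:consistent}.
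\end{proof}

\subsection{Noisy Predictions}

This subsection is not needed for Theorems~\ref{thm:two} and~\ref{thm:n}. It condenses the threshold argument of \cite[Theorem~4.3]{CEEV}, where the factor is $2\sqrt d+6$. An \emph{inversion} of $p_i$ is a pair of items in which the earlier one has strictly smaller value. The number of inversions is the Kendall tau distance between $p_i$ and $v_i$.

\begin{theorem}
In the mechanism of Theorem~\ref{thm:two}, if $p_i$ has at most $d$ inversions, then $v_i(X_i)\ge\mu_i/(2\sqrt d+4)$.
\end{theorem}
\begin{proof}
For $\tau>0$ let $H=\{g:v_i(g)\ge\tau\}$, $h=|H|$ and $x=|X_i\cap H|$. Suppose $h\ge2$. Then $x\ge1$, as $X_i$ contains a best item of $M\setminus U$ and $|U|=1$. Let $P$ be the first $h$ items of $p_i$. The sets $P\setminus H$ and $H\setminus P$ have equal size, and every pair with one item from each is an inversion, so $|P\setminus H|\le\sqrt d$. Agent $i$'s first $\lfloor h/2\rfloor$ picks in Round-Robin lie in $P$. Afterwards her hand can only improve, and her box loses at most one item. Thus $x\ge\lfloor h/2\rfloor-\sqrt d-1$, and
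\[
h-1\ \le\ 2(x+\sqrt d+1)\ \le\ (2\sqrt d+4)\,x.
\]
Let $g^*$ be a most valuable item for $i$. We have shown $|(M-g^*)\cap H|\le(2\sqrt d+4)|X_i\cap H|$ when $h\ge2$, and the left side is zero when $h\le1$. Integrating over $\tau$ gives $v_i(M-g^*)\le(2\sqrt d+4)v_i(X_i)$. Observation~\ref{obs:delete} completes the proof.
\end{proof}

\section{Mechanisms for $n$ agents}\label{sec:general}

As in~\cite{CEEV}, the prediction for agent $i$ now also marks some items as \emph{large}. It is accurate if $p_i$ is accurate, marked items are worth at least $\mu_i/2$ to her, and unmarked items are worth at most $\mu_i/2$. A prediction of the whole valuation provides this information in particular. We use the following picking procedure, after~\cite{AMNS}.

\begin{center}
\fbox{\begin{minipage}{0.93\textwidth}
\textbf{Procedure 2:} \texttt{Large-then-Round-Robin}
\begin{enumerate}
\item While at least two agents remain and one of them has a remaining item marked large for her, give the first such agent one turn and remove her.
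\item Run Round-Robin on the remaining agents and items.
\end{enumerate}
\end{minipage}}
\end{center}

The first $n$ turns belong to distinct agents, as required. Agents removed in Step~1 take part in \psw\ like everyone else, with empty boxes.

\begin{theorem}\label{thm:n}
For every $n\ge2$, \psw\ with Procedure~2 is truthful, $2$-consistent, and $\big(\lfloor\frac{m-n+1}{k-n+1}\rfloor,k\big)$-robust for all $n\le k\le m$. In particular:
\begin{enumerate}
\item[(i)] it is $(m-n+1)$-robust;
\item[(ii)] for $n>2$ and $k=\lceil 3n/2\rceil$, it is $(m-k-1,k)$-robust whenever $m-k-1$ is positive. This is the guarantee of \cite[Theorem~6.1]{CEEV}.
\end{enumerate}
\end{theorem}

\begin{proof}
Truthfulness is Lemma~\ref{lem:truth} and robustness is Lemma~\ref{lem:robust}(b). Taking $k=n$ gives (i). In (ii) we have $k-n+1\ge3$ and $m-k\ge2$, so\footnote{For $n=2$ the denominator is $2$ instead of $3$, and the conclusion holds whenever $m-k-1>1$. The definition of robustness in~\cite{CEEV} requires a factor greater than $1$, so this case is covered as well.}
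\[
\Big\lfloor\frac{m-n+1}{k-n+1}\Big\rfloor
=1+\Big\lfloor\frac{m-k}{k-n+1}\Big\rfloor
\le 1+\Big\lfloor\frac{m-k}{3}\Big\rfloor\le m-k-1 .
\]

For consistency, let the prediction be accurate. By Lemma~\ref{lem:consistent} it suffices to show $v_i(A_i)\ge\mu_i/2$. An agent removed in Step~1 receives an item at least as valuable as a large one, so this holds for her. Otherwise $i$ is one of $q\ge1$ agents who run Round-Robin on a set $R$, obtained from $M$ by deleting $n-q$ items. Let $E$ be as in Observation~\ref{obs:rr}. If $q=1$ then $E$ is empty, and if $q\ge2$ then no item of $R$ is marked large for $i$. Either way $v_i(E)\le q\mu_i/2$. By Observations~\ref{obs:delete} and~\ref{obs:rr},
\[
q\mu_i\ \le\ v_i(R)\ =\ v_i(E)+v_i(R\setminus E)\ \le\ q\mu_i/2+q\cdot v_i(A_i),
\]
and hence $v_i(A_i)\ge\mu_i/2$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ABCM}
G.~Amanatidis, G.~Birmpas, G.~Christodoulou and E.~Markakis.
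Truthful allocation mechanisms without payments: Characterization and implications on fairness.
In \emph{EC}, 2017. arXiv:1705.10706.

\bibitem{ABM}
G.~Amanatidis, G.~Birmpas and E.~Markakis.
On truthful mechanisms for maximin share allocations.
In \emph{IJCAI}, 2016. arXiv:1605.04026.

\bibitem{AMNS}
G.~Amanatidis, E.~Markakis, A.~Nikzad and A.~Saberi.
Approximation algorithms for computing maximin share allocations.
\emph{ACM Transactions on Algorithms}, 13(4), 2017.

\bibitem{BFM}
M.~Babaioff, U.~Feige and N.~Manaker Morag.
Truthful-in-expectation mechanisms for MMS approximation.
arXiv:2604.27211, 2026.

\bibitem{BF}
M.~Babaioff and G.~Frosh.
On the limitations of truthful maximin share approximation.
arXiv:2611.41740, 2026.

\bibitem{Budish}
E.~Budish.
The combinatorial assignment problem: Approximate competitive equilibrium from equal incomes.
\emph{Journal of Political Economy}, 119(6), 2011.

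\bibitem{Caspari}
G.~Caspari.
Booster draft mechanisms for multi-object assignment.
\emph{International Journal of Game Theory}, 55(1), article 11, 2026.

\bibitem{CEEV}
I.~R.~Cohen, A.~Eden, T.~Eden and A.~Vasilyan.
Plant-and-Steal: Truthful fair allocations via predictions.
In \emph{NeurIPS}, 2024. Theorem numbers refer to arXiv:2406.07024 (June 2024).

\bibitem{LV}
T.~Lykouris and S.~Vassilvitskii.
Competitive caching with machine learned advice.
\emph{Journal of the ACM}, 68(4), 2021.

\bibitem{MTW}
M.~Ma, B.~Tao and F.~Wang.
Truthful-in-expectation mechanism with constant maximin-share guarantee.
arXiv:2609.35670, 2026.

\end{thebibliography}
\end{document}
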